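\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering,textwidth=6in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}

\title[Jordan groups and towers of conic bundles]{Jordan groups, towers of conic bundles and quadric bundles}
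\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bandman and Zarhin proved that, in characteristic zero, the group $\Bir(X)$ is Jordan if $X$ is a conic bundle without rational sections over a non-uniruled variety $Y$. We prove the same for a {\sl tower of any length} of conic bundles without rational sections, although finite groups of birational automorphisms need not preserve the tower. More generally, it suffices that the Euler characteristic of every coherent sheaf on the generic fiber of $X\to Y$ be congruent to its rank modulo a fixed prime.

We deduce a necessary and sufficient condition for the Jordan property when $X$ is a fiber product of any number of conic bundles over $Y$. By a different, $2$-adic, argument we also treat totally degenerate quadric bundles of any relative dimension. In particular, every finite group of birational automorphisms of the generic quadric in $\BP^n$ is elementary abelian of order dividing $2^n$. This bound is sharp.
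\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the finite groups that act birationally on uniruled varieties of arbitrary dimension.

All fields have characteristic zero, except for the residue fields in Section \ref{diag}. The letter $k$ denotes an algebraically closed field and $p$ denotes a prime. Varieties are geometrically integral. For a variety $V$ over a field $K$, we denote by $\Bir(V)$ the group of $K$-automorphisms of $K(V)$. We call $V$ {\sl rationally connected} if a smooth projective model of $V$ is so over $\bar K$; this includes the case of a point.

A {\sl fibration} is a dominant rational map $X\dashrightarrow Y$ with geometrically integral generic fiber. When we speak of its {\sl generic fiber}, we mean any smooth projective model over the function field of $Y$. A {\sl conic bundle} is a fibration whose generic fiber is a curve of genus $0$. It is {\sl non-split} if this curve has no rational points, that is, if there is no rational section. The {\sl rank} of a finite abelian group is the least number of its generators.

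\subsection{Jordan groups.}
We use the terminology of \cite{Popov,BZ}.

\begin{defn}
Let $\Gamma$ be a group.
\begin{itemize}
\item $\Gamma$ is {\sl Jordan} if, for some $J$, each finite subgroup of $\Gamma$ has a normal abelian subgroup of index at most $J$.
\item $\Gamma$ is {\sl strongly Jordan}, with constants $(J,m)$, if moreover its finite abelian subgroups have rank at most $m$.
\item $\Gamma$ is {\sl bounded} if the orders of its finite subgroups are bounded.
\end{itemize}
A family of groups has one of these properties {\sl uniformly} if the same constants serve for all its members.
\end{defn}

\subsection{Jordan properties of $\Bir(X)$.}
Let $X$ be a variety over $k$. The following results are the background to ours.
\begin{itemize}
\item The group $\Bir(A\times\BP^1)$ is not Jordan if $A$ is a nonzero abelian variety (Zarhin \cite{Zarhin}). The varieties of dimension at most $3$ with non-Jordan $\Bir(X)$ are classified in \cite{Popov,Zarhin,PS18}.
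\item If $X$ is non-uniruled or rationally connected, then $\Bir(X)$ is Jordan (Prokhorov and Shramov \cite{PS14,PS16}, together with Birkar \cite{Birkar}).
\item If $X$ is a non-split conic bundle over a non-uniruled variety, then $\Bir(X)$ is strongly Jordan (Bandman and Zarhin \cite{BZ}). The reason is that, over a field containing all roots of unity, a finite group of automorphisms of a pointless conic has order dividing $4$.
\item Over such a field, a geometrically rational surface has a bounded birational automorphism group unless it is birational to the product of $\BP^1$ and a conic (Shramov and Vologodsky \cite{SV}). This extends \cite{BZ} to relative dimension $2$. In higher dimensions the boundedness results of \cite{BZ,SV} concern {\sl biregular} automorphisms.
\item For every $X$, finite subgroups of $\Bir(X)$ have subgroups of bounded index that are nilpotent of class at most $2$ (Guld \cite{Guld}).
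\end{itemize}

Our first result removes the restriction on the relative dimension from the theorem of Bandman and Zarhin, which is the case $d=1$.

\begin{thm}\label{tower}
Let $Y$ be a non-uniruled variety over $k$, and let
$$X=X_d\dashrightarrow X_{d-1}\dashrightarrow\dots\dashrightarrow X_0=Y$$
be a sequence of non-split conic bundles. Then:
\begin{enumerate}
\item $\Bir(X)$ is strongly Jordan.
\item Every finite subgroup of $\Bir(X)$ that acts trivially on $k(Y)$ is a $2$-group, and its order is bounded in terms of $d$ alone.
\item If $d$ is fixed and $Y$ runs through the abelian varieties of a fixed dimension, then the groups $\Bir(X)$ are uniformly strongly Jordan.
\end{enumerate}
\end{thm}

Such towers exist for every $d$ as soon as $\dim Y\ge2$, and none of the $d$ non-splitness assumptions can be dropped (Example \ref{exist}). No condition is imposed on the discriminants. The theorem cannot be obtained by applying \cite{BZ} repeatedly: the intermediate varieties are uniruled, and already for $d=2$ there are finite groups that do not preserve the tower (Example \ref{ex32}). We replace the tower by the following property, which is a birational invariant (Lemma \ref{leray}).

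\begin{defn}
A smooth projective variety $V$ over a field $K$ has {\sl property $(E_p)$} if
$$\chi(V,\Fc)\equiv\rk\Fc \pmod p$$
for every coherent sheaf $\Fc$ on $V$. Here the Euler characteristic is computed over $K$.
\end{defn}

Theorem \ref{tower} will be deduced from the next one.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item Let $K$ be a field containing all roots of unity, and let $V$ be a rationally connected $K$-variety with property $(E_p)$. Then every finite subgroup of $\Bir(V)$ is a $p$-group whose order is bounded in terms of $\dim V$ alone.
\item Let $X\dashrightarrow Y$ be a fibration over $k$ with $Y$ non-uniruled. If its generic fiber has property $(E_p)$ for some $p$, then $\Bir(X)$ is strongly Jordan.
\end{enumerate}
\end{thm}

Property $(E_p)$ is stable under forming towers. Hence, by Lemma \ref{examples}, part (2) applies to all towers of curves of even genus without closed points of odd degree. For a fixed $p$, it also applies to all towers of rationally connected varieties of dimension $p-1$ without closed points of degree prime to $p$.

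An arbitrary rationally connected fibration on top of a tower may destroy the Jordan property. Its relative dimension controls the extent of the failure.

\begin{thm}\label{commutator}
Let $X\dashrightarrow T\dashrightarrow Y$ be fibrations over $k$ with rationally connected generic fibers, and put $c=\dim X-\dim T$. Assume that $Y$ is non-uniruled and that the generic fiber of $T\dashrightarrow Y$ has property $(E_p)$. Then there is a constant $I=I(X)$ such that every finite subgroup of $\Bir(X)$ has a subgroup of index at most $I$ whose commutator subgroup is abelian of rank at most $c$.
\end{thm}

The bound $c$ is optimal (Example \ref{exist}). For fiber products we have a complete answer. The case $p=2$ of the following theorem is that of conic bundles.

\begin{thm}\label{products}
Let $X\dashrightarrow Y$ be a fibration over $k$ with $Y$ non-uniruled. Assume that its generic fiber is a product $V_1\times\dots\times V_d$ of Severi--Brauer varieties of dimension $p-1$, with classes $\alpha_1,\dots,\alpha_d\in\Br(k(Y))$. Then $\Bir(X)$ is {\sl not} Jordan if and only if both of the following conditions hold.
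\begin{enumerate}
\item The classes $\alpha_1,\dots,\alpha_d$ are linearly dependent over $\BF_p$.
\item Some nonzero abelian variety acts faithfully on a normal projective model of $Y$ and fixes every $\alpha_i$.
\end{enumerate}
\end{thm}

Quadrics of dimension at least $2$ contain conics, so they never have property $(E_p)$ (Lemma \ref{onto}). Nevertheless, for totally degenerate quadric bundles the bound $4$ of \cite{BZ} has an exact analogue in every dimension. This is the case $p=2$ of our last theorem.

\begin{thm}\label{quadrics}
Let $Y$ be a variety over $k$, and let $a_1,\dots,a_n$, with $n\ge p$, be part of a regular system of parameters at a smooth closed point of $Y$. Let $X\dashrightarrow Y$ be a fibration with generic fiber
$$V=\{x_0^p+a_1x_1^p+\dots+a_nx_n^p=0\}\subset\BP^n_{k(Y)}.$$
Then every finite subgroup of $\Bir(V)$ is isomorphic to $(\BZ/p)^r$ with $r\le n$. If $Y$ is non-uniruled, then $\Bir(X)$ is strongly Jordan.
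\end{thm}

The diagonal automorphisms of $V$ show that $r=n$ occurs. Taking $Y=\mathbb{A}^n$ gives the generic diagonal hypersurface.

The strongest natural extension of \cite{BZ} would say that $\Bir(X)$ is Jordan whenever $X$ is not birational to a product $Z\times\BP^1$. This is one consequence of a conjecture stated by Xu \cite[\S1]{Xu}. The theorems above establish it for the classes they describe; we neither prove nor disprove it in general.

Several ingredients come from earlier work. Divisibility properties of Euler characteristics were studied by Esnault, Levine and Wittenberg \cite{ELW} and by Koll\'ar \cite{KollarELW}. They were applied to incompressibility by Zainoulline \cite{Zai}; for related applications to finite groups see Haution \cite{Haution}. Section \ref{RC} follows the method of Prokhorov and Shramov \cite{PS14,PS16}. The passage from large finite groups to split tori used there appears in \cite{SV,Xu,Moraga}. The non-abelian groups in Theorem \ref{products} come from Zarhin's construction \cite{Zarhin}. The proof of Theorem \ref{quadrics} is a quantitative, mixed characteristic form of the rigidity of quasilinear quadrics studied by Totaro \cite{Totaro}. Reduction modulo $p$ was used to control torsion in birational automorphism groups by Chen, Ji and Stapleton \cite{CJS}.

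Section \ref{groups} contains lemmas on finite groups. Section \ref{euler} studies property $(E_p)$. In Section \ref{RC} we show that a large finite group produces rationally connected subvarieties. Section \ref{diag} treats diagonal hypersurfaces and is independent of the preceding ones. The theorems are proved in Section \ref{proofs}, which ends with examples.

\section{Group theory}\label{groups}

The first lemma goes back to Klyachko; see \cite[Lemma 2.8]{PS14} and \cite[Lemma 2.2]{BZ}.

\begin{lem}\label{klyachko}
Let $1\to\Gamma_1\to\Gamma\to\Gamma_2$ be an exact sequence of groups. Suppose that the finite subgroups of $\Gamma_1$ have order at most $C$ and that $\Gamma_2$ is strongly Jordan with constants $(J,m)$. Then $\Gamma$ is strongly Jordan with constants depending only on $C,J,m$.
\end{lem}

\begin{lem}\label{generators}
Let $1\to G_1\to G\to G_2\to1$ be an exact sequence of finite abelian groups. Suppose that $G_i$ has a subgroup $A_i$ of index at most $C_i$ and rank at most $r_i$, for $i=1,2$. Then $G$ has a subgroup of index at most $C_1C_2$ and rank at most $r_1+r_2$.
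\end{lem}

\begin{proof}
Take the subgroup generated by $A_1$ and by lifts of $r_2$ generators of $A_2$. Its order is at least $|A_1|\cdot|A_2|$.
\end{proof}

\begin{lem}\label{derived}
Let $N$ be a normal subgroup of a finite group $G$. Suppose that $N$ has an abelian subgroup $A$ of index at most $C$ and rank at most $c$, and that $G/N$ is strongly Jordan with constants $(J,m)$. Then $G$ has a subgroup $H$, of index bounded in terms of $C,c,J,m$, such that $[H,H]$ is abelian of rank at most $c$.
\end{lem}

\begin{proof}
Put $e=C!$ and let $M$ be the subgroup generated by the $e$-th powers of the elements of $N$. It is normal in $G$. It acts trivially on the set $N/A$, so $M\subset A$. It contains the $e$-th powers of the elements of $A$, so $[N:M]\le Ce^c$. By Lemma \ref{klyachko}, $G/M$ has an abelian subgroup of bounded index. The preimage $H$ of this subgroup satisfies $[H,H]\subset M\subset A$.
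\end{proof}

\section{Conic bundles and Euler characteristics}\label{euler}

We use the following standard facts about rationally connected varieties; see \cite[Ch.~IV]{KollarRC} and \cite{GHS}.
\begin{itemize}
\item A smooth projective rationally connected variety $V$ has $H^i(V,\Oc_V)=0$ for $i>0$.
\item Rational connectedness passes to dominant images, and it is constant in smooth projective families over a connected base.
\item The total space of a fibration is rationally connected if the base and the generic fiber are.
\item Every $k$-variety $X$ has a fibration $X\dashrightarrow Z$ with $Z$ non-uniruled and with rationally connected generic fiber $V$. Every dominant rational map from $X$ to a non-uniruled variety factors through it. It is therefore birationally unique, and there is an exact sequence
\begin{equation}\label{mrc}
1\to\Bir(V)\to\Bir(X)\to\Bir(Z).
\end{equation}
We call it the {\sl MRC fibration} of $X$.
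\end{itemize}

\begin{lem}\label{leray}
Let $f:V\to W$ be a surjective morphism of smooth projective $K$-varieties with geometrically integral generic fiber $F$.
\begin{enumerate}
\item Suppose that $W$ has $(E_p)$. Then $V$ has $(E_p)$ if and only if $F$ has $(E_p)$ over $K(W)$.
\item If $V$ has $(E_p)$ and $F$ is rationally connected, then $W$ has $(E_p)$.
\end{enumerate}
In particular, $(E_p)$ is a birational invariant of smooth projective varieties.
\end{lem}

\begin{proof}
(1) For a coherent sheaf $\Fc$ on $V$, the Leray spectral sequence and flat base change give
$$\chi(V,\Fc)=\sum_i(-1)^i\chi(W,R^if_*\Fc)\equiv\sum_i(-1)^i\rk R^if_*\Fc=\chi(F,\Fc|_F)\pmod p.$$
The sheaves $\Fc$ and $\Fc|_F$ have the same rank, and every coherent sheaf on $F$ extends to one on $V$. This proves both implications.

(2) By \cite[Theorem 7.1]{KollarHDI} we have $Rf_*\Oc_V=\Oc_W$. Hence
$$\chi(W,\Fc)=\chi(V,f^*\Fc)\equiv\rk\Fc\pmod p$$
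for every locally free sheaf $\Fc$ on $W$. Every coherent sheaf on $W$ has a finite locally free resolution, so $W$ has $(E_p)$.

If $f$ is birational, then $F$ is a point, which is rationally connected and has $(E_p)$. So $V$ has $(E_p)$ if and only if $W$ does. Finally, any two birational smooth projective varieties are dominated by a third.
\end{proof}

\begin{lem}\label{examples}
Let $V$ be a smooth projective $K$-variety all of whose closed points have degree divisible by $p$. Then $V$ has $(E_p)$ in each of the following cases:
\begin{enumerate}
\item $p=2$ and $V$ is a curve of even genus;
\item $V$ is rationally connected of dimension $p-1$.
\end{enumerate}
In particular, a conic without $K$-points has $(E_2)$, and a non-split Severi--Brauer variety of dimension $p-1$ has $(E_p)$.
\end{lem}

\begin{proof}
(1) If $g$ is the genus, then $\chi(V,\Fc)=\deg\Fc+(1-g)\rk\Fc$, and $\deg\Fc$ is even.

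(2) The congruence holds for $\Oc_V$. By d\'evissage, the Grothendieck group of coherent sheaves on $V$ is generated by $[\Oc_V]$ and the classes $\sum_i(-1)^i[R^ih_*\Oc_Z]$, where $h:Z\to V$ is a resolution of an integral closed subscheme different from $V$. Such a class has rank $0$ and Euler characteristic $\chi(Z,\Oc_Z)$.

The Chern numbers of $Z$ are degrees of zero-cycles on $Z$, so they are divisible by $p$. The denominator of the $j$-th Todd polynomial involves only primes not exceeding $j+1$, and $\dim Z\le p-2$. Thus $p$ divides $\chi(Z,\Oc_Z)$ by the Riemann--Roch theorem.

For the last sentence, recall that the degree of a finite splitting field of a central simple algebra is divisible by its index.
\end{proof}

\begin{lem}\label{onto}
Let $V$ have $(E_p)$, and let $W$ be a smooth projective rationally connected variety over the same field. Then every morphism $h:W\to V$ is surjective.
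\end{lem}

\begin{proof}
Otherwise all the sheaves $R^ih_*\Oc_W$ have rank $0$, and
$$1=\chi(W,\Oc_W)=\sum_i(-1)^i\chi(V,R^ih_*\Oc_W)\equiv0\pmod p.\qedhere$$
\end{proof}

\begin{lem}\label{pgroup}
Suppose that $K$ contains all roots of unity and that $V$ is a rationally connected $K$-variety with $(E_p)$. Then every finite subgroup of $\Bir(V)$ is a $p$-group.
\end{lem}

\begin{proof}
Suppose that $g\in\Bir(V)$ has prime order $\ell\ne p$. By equivariant resolution of singularities and Lemma \ref{leray}, we may assume that $g$ is biregular. Let $\pi:V\to W=V/\langle g\rangle$ be the quotient.

We claim that $p$ divides $\chi(W,\Fc)$ for every coherent sheaf $\Fc$ of rank $0$ on $W$. Use induction on the dimension of the support. By d\'evissage, it suffices to consider $\Fc=\Oc_Z$ for an integral closed subscheme $Z\ne W$. Choose an integral closed subscheme $Z'\subset V$ mapping onto $Z$. The degree $m$ of $Z'\to Z$ is $1$ or $\ell$. The class $[\pi_*\Oc_{Z'}]-m[\Oc_Z]$ is a combination of sheaves whose supports have dimension less than $\dim Z$. Hence
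$$m\,\chi(Z,\Oc_Z)\equiv\chi(Z',\Oc_{Z'})\equiv0\pmod p,$$
and the claim follows.

Consequently, any two coherent sheaves of rank $1$ on $W$ have the same Euler characteristic modulo $p$. Now decompose $\pi_*\Oc_V=\bigoplus_{\zeta^\ell=1}\Lc_\zeta$ into eigensheaves of $g$. Each of them has rank $1$, and $H^i(W,\Lc_\zeta)$ is the $\zeta$-eigenspace of $H^i(V,\Oc_V)$. Therefore $\chi(W,\Lc_1)=1$, while $\chi(W,\Lc_\zeta)=0$ for $\zeta\neq1$. This is a contradiction.
\end{proof}

\section{Rationally connected varieties}\label{RC}

In this section all fields contain all roots of unity. We rely on three known results.

\begin{enumerate}
\item[(a)] A finite group of birational automorphisms of a rationally connected variety of dimension $d$ has an abelian subgroup of index bounded in terms of $d$ (\cite[Theorem 1.8]{PS16} and \cite{Birkar}).
\item[(b)] Let $V$ be a rationally connected $K$-variety of positive dimension and $G\subset\Bir(V)$ a finite subgroup. There are a projective model $V'$ of $V$ on which $G$ acts biregularly and a $G$-equivariant surjective morphism $V'\to Z$ over $K$ whose generic fiber is a Fano variety of positive dimension with terminal singularities. This is the output of the equivariant minimal model program; see \cite{BCHM,Prokhorov}.
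\item[(c)] Fano varieties of dimension $m$ with terminal singularities are rationally connected \cite{Zhang} and form a bounded family \cite[Theorem 1.1]{Birkar}. Thus there is an integer $\nu=\nu(m)$ such that, for each such variety $F$, the system $|-\nu K_F|$ embeds $F$ in a space $\BP^N$, with $N$ and $\deg F$ bounded in terms of $m$. These conditions can be checked over an algebraic closure, and the bounds do not depend on the field.
\end{enumerate}

\begin{lem}\label{fano}
Let $F$ be a Fano variety of dimension $m$ with terminal singularities over a field $L$, and let $G\subset\Aut(F)$ be a finite abelian group. Then there is an integer $r\ge0$ such that:
\begin{enumerate}
\item $G$ has a subgroup of rank at most $r$ whose index is bounded in terms of $m$;
\item $F$ is birational to $F'\times\BP^r$ for a rationally connected $L$-variety $F'$.
\end{enumerate}
\end{lem}

\begin{proof}
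Embed $F$ in $\BP^N$ as in (c). The group $G$ acts linearly on $H^0(F,-\nu K_F)$, and this action can be diagonalized over $L$. So we may assume that $G\subset D(L)$, where $D$ is the diagonal torus of $\PGL_{N+1}$.

Let $D_F\subset D$ be the stabilizer of $F$. It is the stabilizer of the line spanned by the Chow form of $F$, which lies in a representation of $\GL_{N+1}$ depending only on $N$, $m$ and $\deg F$. Hence $D_F$ is the intersection of the kernels of the characters $\lambda/\lambda'$, where $\lambda,\lambda'$ run through the weights that occur in the Chow form. For a given $m$ there are only finitely many possible sets of weights. So the number of components of $D_F$ is bounded in terms of $m$.

The identity component $S$ of $D_F$ is a split torus; let $r$ be its dimension. The subgroup $G\cap S(L)$ satisfies (1).

Identify $D$ with the complement of the coordinate hyperplanes in $\BP^N$, and write $D=S\times S'$ for a subtorus $S'$. Since $F$ lies in no hyperplane, $F\cap D$ is dense in $F$. It is stable under $S$, so it equals $S\times F'$ with $F'=F\cap S'$. The variety $F'$ is dominated by $F$, and is therefore rationally connected.
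\end{proof}

\begin{prop}\label{pencil}
For every $d$ there is a constant $C(d)$ with the following property. Let $V$ be a rationally connected $K$-variety of dimension $d$, and let $G\subset\Bir(V)$ be a finite subgroup. Then there is an integer $r\ge0$ such that:
\begin{enumerate}
\item $G$ has an abelian subgroup of index at most $C(d)$ and rank at most $r$;
\item there is a fibration $V\dashrightarrow\BP^r_K$ with rationally connected generic fiber.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By (a) we may assume that $G$ is abelian. Take $V'\to Z$ as in (b), and let $F$ be the corresponding Fano variety over $K(Z)$. There is an exact sequence
$$1\to G_1\to G\to G_2\to1,\qquad G_1\subset\Aut(F),\quad G_2\subset\Bir(Z).$$
Lemma \ref{fano}, applied to $G_1$, gives an integer $r_1$ and a rationally connected $K(Z)$-variety $F'$. The variety $Z$ is rationally connected of dimension less than $d$. So the induction hypothesis, applied to $G_2$, gives an integer $r_2$ and a fibration $Z\dashrightarrow\BP^{r_2}$. Put $r=r_1+r_2$. Assertion (1) follows from Lemma \ref{generators}.

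Let $Z'\dashrightarrow Z$ be a fibration whose generic fiber is birational to $F'$. Then $V$ is birational to $Z'\times\BP^{r_1}$. The generic fiber of the composition $Z'\dashrightarrow Z\dashrightarrow\BP^{r_2}$ is fibered over a rationally connected variety with rationally connected generic fiber, so it is rationally connected. The same then holds for the generic fiber of
$$Z'\times\BP^{r_1}\dashrightarrow\BP^{r_2}\times\BP^{r_1}.$$
This proves (2).
\end{proof}

\begin{cor}\label{rank}
Let $V$ be a rationally connected $K$-variety of dimension $d$ that admits a rational map to a $K$-variety $T$ with $(E_p)$. Then every finite subgroup of $\Bir(V)$ has an abelian subgroup of index at most $C(d)$ and rank at most $d-\dim T$.
\end{cor}

\begin{proof}
Take $r$ as in Proposition \ref{pencil}. Replace $V$ by a smooth projective model on which the maps to $\BP^r$ and to $T$ are morphisms. Over a dense open subset of $\BP^r$ the first of them is smooth with rationally connected fibers. This subset has a $K$-point, because $K$ is infinite. The fiber $W$ over that point is a smooth projective rationally connected $K$-variety of dimension $d-r$. By Lemma \ref{onto}, the morphism $W\to T$ is surjective. Hence $r\le d-\dim T$.
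\end{proof}

\section{Quadrics and diagonal hypersurfaces}\label{diag}

Elements $\beta_1,\dots,\beta_n$ of a field $\kappa$ of characteristic $p$ are {\sl $p$-independent} if $[\kappa^p(\beta_1,\dots,\beta_n):\kappa^p]=p^n$. In a field with a non-archimedean absolute value, we write $\bar u$ for the residue class of an element $u$ with $|u|\le1$.

\begin{prop}\label{padic}
Let $L$ be a field of characteristic zero containing all roots of unity, with a non-archimedean absolute value whose residue field $\kappa$ has characteristic $p$. Let $b_1,\dots,b_n\in L$, with $n\ge2$, have absolute value $1$ and $p$-independent residues. Let $M$ be the function field of the hypersurface
$$1+b_1x_1^p+\dots+b_nx_n^p=0.$$
Then every finite group $G$ of $L$-automorphisms of $M$ is isomorphic to $(\BZ/p)^r$ with $r\le n$.
\end{prop}

\begin{proof}
{\sl Step 1: an absolute value on $M$.} Give $M_0=L(x_1,\dots,x_{n-1})$ the Gauss absolute value, for which a polynomial has the largest absolute value of its coefficients. The residue field is the purely transcendental extension $E=\kappa(\bar x_1,\dots,\bar x_{n-1})$, in which the $\bar b_i$ remain $p$-independent. We have $M=M_0(x_n)$, where
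$$x_n^p=h:=-(1+b_1x_1^p+\dots+b_{n-1}x_{n-1}^p)/b_n,\qquad |h|=1.$$
The field
\begin{equation}\label{degree}
E^p(\bar h,\bar b_1,\dots,\bar b_{n-1})=E^p(\bar b_1,\dots,\bar b_n)
\end{equation}
has degree $p^n$ over $E^p$. Hence $\bar h\notin E^p$. It follows that the absolute value extends to $M$ by the formula
$$\Big|\sum_{j=0}^{p-1}u_jx_n^j\Big|=\max_j|u_j|\qquad(u_j\in M_0).$$
The value group of $M$ equals that of $L$. The residue field is $F=E(\bar x_n)$, and $F^p=E^p(\bar h)$.

By \eqref{degree}, the elements $\bar b_1,\dots,\bar b_{n-1}$ are $p$-independent in $F$. In particular, $1,\bar b_1,\dots,\bar b_{n-1}$ are linearly independent over $F^p$. By the equation of the hypersurface, they all lie in the $F^p$-span of $\bar b_1,\dots,\bar b_n$. So the latter $n$ elements are linearly independent over $F^p$ as well. This means that
\begin{equation}\label{norm}
|b_1z_1^p+\dots+b_nz_n^p|=\max_i|z_i|^p\qquad\text{for all }z_1,\dots,z_n\in M.
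\end{equation}

{\sl Step 2: every automorphism is close to the identity.} Let $\zeta$ be a primitive $p$-th root of unity, and put $\rho=|\zeta-1|=|p|^{1/(p-1)}<1$. Let $g$ be any $L$-automorphism of $M$. We claim that
\begin{equation}\label{close}
|g(u)/u-1|\le\rho\qquad\text{for all }u\in M^*.
\end{equation}

Put $z_i=g(x_i)-x_i$ and $\delta=\max_i|z_i|$. Since $\sum b_i\,g(x_i)^p=-1$, formula \eqref{norm} gives $|g(x_i)|\le1$, and so $\delta\le1$. Expanding the identity $\sum b_i\big((x_i+z_i)^p-x_i^p\big)=0$, we get
$$\sum_ib_iz_i^p=-\sum_i b_i\sum_{j=1}^{p-1}\binom pj x_i^{p-j}z_i^j.$$
By \eqref{norm} this yields $\delta^p\le|p|\,\delta$, that is, $\delta\le\rho$.

Let $u\neq 0$ be a polynomial in $x_1,\dots,x_n$ over $L$ of degree less than $p$ in $x_n$. Then $|u|$ is the largest absolute value of its coefficients, and $g$ changes each monomial by an element of absolute value at most $\rho$. So $u$ satisfies \eqref{close}. The elements satisfying \eqref{close} form a subgroup of $M^*$, and every element of $M^*$ is a quotient of two such polynomials. This proves the claim.

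{\sl Step 3: derivations.} By \eqref{close}, $g$ preserves the absolute value and acts trivially on $F$. Moreover, the formula
$$\partial_g(\bar u)=\overline{(g(u)-u)/(\zeta-1)}\qquad(|u|\le1)$$
gives a well-defined additive map $F\to F$ that vanishes on $\kappa$. The identities
\begin{align*}
g(uv)-uv&=(g(u)-u)\,g(v)+u\,(g(v)-v),\\
gg'(u)-u&=g\big(g'(u)-u\big)+(g(u)-u)
\end{align*}
show that $g\mapsto\partial_g$ is a homomorphism to the additive group $\Der_\kappa(F)$ of $\kappa$-derivations of $F$.

Let $g\in G$ have order $m>1$. By Kummer theory there is $t\in M^*$ with $g(t)=\xi t$, where $\xi$ is a primitive $m$-th root of unity. After multiplying $t$ by an element of $L^*$ we have $|t|=1$. If $m$ is not a power of $p$, then $|\xi-1|=1$. If $m=p^j$, then $|\xi-1|=\rho^{1/p^{j-1}}$. So \eqref{close} forces $m=p$, and then $\partial_g(\bar t)\neq0$. Thus $G$ embeds in $\Der_\kappa(F)$, and $G\cong(\BZ/p)^r$ for some $r$.

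Let $g_1,\dots,g_r$ be a basis of $G$. Again by Kummer theory, there are $t_1,\dots,t_r\in M$ of absolute value $1$ with $g_i(t_i)=\zeta t_i$ and $g_i(t_j)=t_j$ for $i\ne j$. Then $\partial_{g_i}(\bar t_i)=\bar t_i$ and $\partial_{g_i}(\bar t_j)=0$ for $i\ne j$. So the $\partial_{g_i}$ are linearly independent over $F$. Since $F$ is generated over $\kappa$ by $n$ elements, $r\le\dim_F\Der_\kappa(F)\le n$.
\end{proof}

The next lemma supplies the required absolute value in the geometric situation.

\begin{lem}\label{place}
Let $a_1,\dots,a_N$ be a regular system of parameters at a smooth closed point $y$ of a $k$-variety $Y$. Then there are $c\in k^*$ and an extension $L$ of $k(Y)$ with a non-archimedean absolute value of residue characteristic $p$, such that the elements $b_i=a_i/c^p$ have absolute value $1$ and $p$-independent residues.
\end{lem}

\begin{proof}
Write $a=(a_1,\dots,a_N)$. The rational map $a:Y\dashrightarrow\mathbb{A}^N$ is \'etale at $y$. By the local structure of \'etale morphisms, $k(Y)=k(a)(\theta)$, where $\theta$ vanishes at $y$ and $P(a,\theta)=0$ for a polynomial $P\in k[a,Z]$ with
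$$P(0,0)=0,\qquad \frac{\partial P}{\partial Z}(0,0)\neq0.$$
An irreducible factor of $P$ that vanishes at $(a,\theta)$ has the same properties. So we may assume that $P$ is irreducible over $k(a)$ and that the monomial $Z$ has coefficient $1$ in $P$.

Extend the $p$-adic absolute value of $\mathbb{Q}$ to $k$. For $c\in k^*$ put $b=a/c^p$ and
$$Q(b,Z)=c^{-1}P(c^pb,cZ).$$
In passing from $P$ to $Q$, the coefficient of the monomial $Z$ is unchanged, and each other coefficient is multiplied by a positive power of $c$. Choose $c$ so small that all these other coefficients have absolute value less than $1$.

Let $L$ be the completion of $k(a)=k(b)$ for the Gauss absolute value in the variables $b_i$. Its residue field is the field of rational functions in $\bar b_1,\dots,\bar b_N$ over the residue field of $k$, so the $\bar b_i$ are $p$-independent. The reduction of $Q$ is $Z$. By Hensel's lemma $Q$, and hence $P$, has a root in $L$. This root defines an embedding of $k(Y)$ in $L$ over $k(a)$.
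\end{proof}

\section{Jordan properties of $\Bir$}\label{proofs}

We recall that $\Bir(Y)$ is strongly Jordan for every non-uniruled variety $Y$; see \cite[Theorem 1.8 and Remark 6.9]{PS14} and \cite[\S3]{BZ}. For abelian varieties of a fixed dimension this holds uniformly \cite[Corollary 2.15]{PS14}.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Corollary \ref{rank}, applied with $T=V$, shows that a finite subgroup of $\Bir(V)$ has order at most $C(\dim V)$. It is a $p$-group by Lemma \ref{pgroup}.

(2) Let $X\dashrightarrow Z$ be the MRC fibration and $F$ its generic fiber. Since $Y$ is non-uniruled, $k(Y)\subset k(Z)\subset k(X)$. Choose smooth projective models $V$ of $k(X)$ and $W$ of $k(Z)$ over $k(Y)$ such that $V\to W$ is a morphism. Its generic fiber is birational to $F$, and so is rationally connected.

By Lemma \ref{leray}(2), $W$ has $(E_p)$. By Lemma \ref{leray}(1), $F$ has $(E_p)$ too. So $\Bir(F)$ is bounded by part (1). It remains to apply Lemma \ref{klyachko} to the sequence \eqref{mrc}.
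\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
Let $V_i$ be the generic fiber of $X_i\dashrightarrow Y$. We may choose these models so that the maps $V_i\to V_{i-1}$ are morphisms. The generic fiber of each of them is a conic without rational points. By Lemmas \ref{examples} and \ref{leray}(1) and induction on $i$, the variety $V_d$ has $(E_2)$. It is also rationally connected, so $X\dashrightarrow Y$ is the MRC fibration.

Assertion (2) now follows from Theorem \ref{main}(1). Assertions (1) and (3) follow from (2), the sequence \eqref{mrc} and Lemma \ref{klyachko}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{commutator}]
The generic fiber $V$ of $X\dashrightarrow Y$ is rationally connected, so \eqref{mrc} holds with $Z=Y$. The variety $V$ has a rational map to the generic fiber of $T\dashrightarrow Y$, which has $(E_p)$ and dimension $\dim V-c$.

Let $G\subset\Bir(X)$ be finite and put $N=G\cap\Bir(V)$. By Corollary \ref{rank}, $N$ has an abelian subgroup of index at most $C(\dim V)$ and rank at most $c$. Since $G/N$ embeds in $\Bir(Y)$, Lemma \ref{derived} applies.
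\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
Put $K=k(Y)$ and $V=V_1\times\dots\times V_d$. By Amitsur's theorem \cite{Amitsur}, the Brauer classes split by the function field of a Severi--Brauer variety are exactly the multiples of its class. By induction on $i$ we obtain
\begin{equation}\label{amitsur}
\ker\big(\Br(K)\to\Br(K(V_1\times\dots\times V_i))\big)=\langle\alpha_1,\dots,\alpha_i\rangle.
\end{equation}

{\sl Necessity of \textup{(1)}.} Suppose that the $\alpha_i$ are independent. By \eqref{amitsur}, each $V_i$ stays non-split over $K(V_1\times\dots\times V_{i-1})$. So $V$ has $(E_p)$ by Lemmas \ref{examples} and \ref{leray}, and $\Bir(X)$ is Jordan by Theorem \ref{main}.

{\sl Necessity of \textup{(2)}.} We use the following result of \cite[\S2]{Xu}, which builds on \cite{PS14}. The variety $Y$ may be replaced by a normal projective model such that $A=\Aut^0(Y)$ is an abelian variety and, for some constant $b$, every finite subgroup $H\subset\Bir(Y)$ satisfies $[H:H\cap A(k)]\le b$.

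Let $\Sigma\subset A(k)$ be the subgroup that fixes all the $\alpha_i$. By \eqref{amitsur}, the image of $\Bir(X)$ in $\Bir(Y)$ preserves the finite group $\Lambda=\langle\alpha_1,\dots,\alpha_d\rangle$. If $\Sigma$ is finite, then the finite subgroups of this image have order at most $b\cdot|\Aut(\Lambda)|\cdot|\Sigma|$. By \eqref{mrc} and statement (a) of Section \ref{RC}, every finite subgroup of $\Bir(X)$ then has an abelian subgroup of bounded index. Intersecting its conjugates, we see that $\Bir(X)$ is Jordan.

Suppose then that $\Sigma$ is infinite, and let $B\ne0$ be the identity component of its Zariski closure. Remove from the smooth locus of $Y$ the finitely many prime divisors along which some $\alpha_i$ is ramified. The resulting open set $U$ is stable under $\Sigma$, hence under $B$. By purity and the Kummer sequence, each $\alpha_i$ comes from the \'etale cohomology group $H^2(U,\mu_p)$. By the K\"unneth formula, the restriction of a class in $H^2(B\times U,\mu_p)$ to $\{x\}\times U$ does not depend on $x\in B(k)$. So $B(k)$ acts trivially on $H^2(U,\mu_p)$, and it fixes every $\alpha_i$.

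{\sl Sufficiency.} Assume (1) and (2), and let $B\neq0$ act on the normal projective variety $Y$ as in (2). After renumbering, $\alpha_d\in\langle\alpha_1,\dots,\alpha_{d-1}\rangle$. Then $V_d$ splits over $K'=K(V_1\times\dots\times V_{d-1})$, and $k(X)$ is purely transcendental of degree $p-1$ over $K'$. It is therefore enough to find, for every large prime $\ell$, a non-abelian finite $\ell$-group of $k$-automorphisms of $K'(z)$, where $z$ is a variable.

Let $\ell\neq p$, and put $\Gamma=B[\ell]$ and $K_0=K^\Gamma$. Choose an integer $u$ with $u|\Gamma|\equiv1\pmod p$. Since $\Gamma$ fixes $\alpha_i$, the class $\beta_i=u\cdot\mathrm{cores}_{K/K_0}(\alpha_i)$ restricts to $\alpha_i$. It is killed by $p$, so its index is a power of $p$. This index also divides $p|\Gamma|$, and hence divides $p$. Thus each $V_i$ is obtained by base change from a Severi--Brauer variety over $K_0$. It follows that the action of $\Gamma$ on $K$ extends to $K'$.

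Let $\Lc$ be an ample line bundle on $Y$. The map $x\mapsto x^*\Lc\otimes\Lc^{-1}$ is a morphism of abelian varieties $B\to\Pic^0(Y)$ that sends $0$ to $0$, so it is a homomorphism. Hence $x^*\Lc^{\ell}\cong\Lc^{\ell}$ for all $x\in\Gamma$. The automorphisms of the total space of $\Lc^\ell$ that are linear on the fibers and cover elements of $\Gamma$ therefore form a central extension
$$1\to k^*\to\Theta\to\Gamma\to1.$$
After trivializing $\Lc^\ell$ at the generic point, we get a faithful action of $\Theta$ on $K(z)$. Each element acts on $K$ through $\Gamma$ and multiplies $z$ by an element of $K^*$. By the preceding paragraph, this action extends to $K'(z)$.

A faithful action of an abelian variety has finite stabilizers. So the pullback $\Lc_B$ of $\Lc$ under an orbit map $B\to Y$ is ample. The commutator pairing of $\Theta$ is the restriction to $B[\ell]$ of the commutator pairing of the theta group of $\Lc_B^\ell$. The latter is a non-degenerate pairing on the kernel of the polarization defined by $\Lc_B^\ell$ \cite[\S23]{Mumford}. For large $\ell$, the group $B[\ell]$ is the $\ell$-primary part of this kernel. Hence two elements of $\Theta$ have a primitive $\ell$-th root of unity as their commutator. After multiplication by scalars they have order $\ell$, and then they generate a non-abelian group of order $\ell^3$.
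\end{proof}

\begin{proof}[Proof of Theorem \ref{quadrics}]
Complete $a_1,\dots,a_n$ to a regular system of parameters, and take $c$ and $L$ as in Lemma \ref{place}. In the affine coordinates $cx_i/x_0$, the hypersurface $V_L$ is the one in Proposition \ref{padic}. Since $\Bir(V)\subset\Bir(V_L)$, the first assertion follows.

As $n\ge p$, the hypersurface $V$ is a smooth Fano variety, so it is rationally connected. If $Y$ is non-uniruled, we conclude by \eqref{mrc} and Lemma \ref{klyachko}.
\end{proof}

\begin{ex}\label{exist}
Let $Y$ be a smooth non-uniruled variety of dimension at least $2$, and let $D\subset Y$ be a prime divisor with local equation $u$. Choose rational functions $v_1,\dots,v_d$ that are units along $D$ and whose restrictions are independent in the infinite group $k(D)^*/k(D)^{*2}$. The quaternion algebras $(u,v_i)$ have independent residues along $D$. By \eqref{amitsur}, the fiber product $T$ of the corresponding conic bundles is a tower of $d$ non-split conic bundles over $Y$.

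Let $E$ be an elliptic curve. By the Lang--Nishimura lemma, a non-split conic bundle stays non-split after its total space and base are multiplied by a $k$-variety. So $T\times E\times\BP^1$ is a tower of $d+1$ conic bundles over $Y\times E$ with exactly one split stage, and that stage can be placed at any level. Its birational automorphism group contains $\Bir(E\times\BP^1)$ and is not Jordan.

Similarly, the fibrations
$$T\times E^c\times(\BP^1)^c\to T\times E^c\dashrightarrow Y\times E^c$$
satisfy the hypotheses of Theorem \ref{commutator}. For every large prime $\ell$, the product of $c$ non-abelian groups of order $\ell^3$ acts faithfully and birationally on the total space. It has no proper subgroups of index less than $\ell$, and its commutator subgroup is $(\BZ/\ell)^c$. So the bound $c$ cannot be lowered.
\end{ex}

\begin{ex}\label{ex32}
Let $K=k(Y)$, and let $C=\{a_1s_1^2+a_2s_2^2+a_3s_3^2=0\}$ be any conic over $K$ without $K$-points. Consider the surface
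$$V=\{s_1x_1^2+s_2x_2^2+s_3x_3^2=0\}\subset C\times\BP^2.$$
We claim that the conic bundle $V\to C$ is non-split. The closed point $s_1=0$ of $C$ has uniformizer $s_1/s_3$. Its residue field is the quadratic extension $K(\theta)$, where $\theta=s_2/s_3$ and $\theta^2=-a_3/a_2$. A rational section would make $-\theta$ a square in $K(\theta)$. Its norm $a_3/a_2$ would then be a square in $K$. As $-1$ is a square, this would give $\theta\in K$, a contradiction.

Thus $V$ is the generic fiber of a tower of two non-split conic bundles over $Y$. By \cite{BZ}, a finite subgroup of $\Bir(V)$ that preserves the fibration $V\to C$ has order at most $4\cdot4=16$.

On the other hand, the projection $V\to\BP^2$ has degree $2$. Its fiber over a general point $x$ is the intersection of $C$ with the line $\sum x_i^2s_i=0$. Computing the discriminant, we find that $V$ is birational to the surface
$$w^2=a_2a_3\,x_1^4+a_1a_3\,x_2^4+a_1a_2.$$
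The group $\mu_4\times\mu_4\times\mu_2$ acts faithfully on this surface by scaling $x_1$, $x_2$ and $w$. It has order $32$, so it does not preserve the tower.
\end{ex}

\end{document}
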